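\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent\textbf{Proof: }}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Crit}{\mathrm{Crit}}

\begin{document}
\title{Floer homology and the heat flow for frozen planet orbits}
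\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We carry out the adiabatic limit from Floer's equation to the heat equation for the nonlocal functionals describing frozen planet orbits. This is done for helium and, more generally, for a collinear atom with $n$ electrons and nuclear charge $Z>n-1$ in a periodic electric field of mean zero. Together with the equality of the Conley-Zehnder and Morse indices, it answers two questions of Cieliebak, Frauenfelder and Volkov. The Floer homology of the orbits with $m$ collisions is that of a circle, shifted by $m+n-2$. Consequently there are at least two such orbits for every $m\geq1$, however strong the field is.
\end{abstract}
\tableofcontents

\section{Introduction}

{\em Frozen planet orbits} are the periodic motions of an atom whose $n\geq2$ electrons are lined up on one side of the nucleus, at positions $q_1>\dots>q_n\geq0$. The innermost electron keeps falling into the nucleus, where it is reflected. We normalize the period to $1$ and allow a smooth $1$-periodic electric field $f$ of mean zero. For nuclear charge $Z$ the equations are
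\begin{equation}\label{eq:Newton}
 \ddot q_i=-\frac{Z}{q_i^2}-\p_iW(t,q),\qquad i=1,\dots,n,
\end{equation}
with
\begin{equation}\label{eq:atom}
 W(t,q)=\sum_{i<j}\frac1{q_i-q_j}+f(t)\sum_iq_i .
\end{equation}
Integration of the first equation shows that periodic orbits can only exist if $Z>n-1$, which we assume throughout. Helium is the case $n=Z=2$. See~\cite{TRR} for the place of these orbits in its semiclassical theory, and~\cite{SB} for the driven atom.

For helium without field, Cieliebak, Frauenfelder and Volkov~\cite{CFV,CFV2} proved existence by means of the nonlocal regularization of Barutello, Ortega and Verzini~\cite{BOV}. Other proofs are due to Zhao~\cite{Zhao} and to Baranzini, Canneori and Terracini~\cite{BCT1}, who also treated $n$ electrons~\cite{BCT2}. In~\cite{CFV} the orbits appear as critical points of two nonlocal functionals, a Lagrangian action $\B$ and a Hamiltonian action $\A$. That paper asks how the indices of the two functionals are related, and whether their gradient flows are related by an adiabatic limit like that of Salamon and Weber~\cite{SW}.

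Frauenfelder and Weber have studied these questions for a single particle. They computed the indices and the heat flow homology of the free fall~\cite{FW1,FW2}. For twisted Zeeman systems they recently obtained the index correspondence from an adiabatic limit of the linearized equations~\cite{Mars1,Mars3}. The nonlinear limit, for local homology, is announced there as future work. In the present paper we answer both questions for atoms.
\smallskip

{\bf Indices. }
In the absence of a linearized flow, we define the Conley-Zehnder index by spectral flow. We have (see Theorem~\ref{thm:index})
\smallskip

\textbf{Theorem\,A: }
The Conley-Zehnder index of a frozen planet orbit as a critical point of $\A$ equals its Morse index as a critical point of $\B$.
\smallskip

{\bf The adiabatic limit. }
Shrinking the momentum directions by a factor $\eps$ yields a family of Floer equations for $\A$. At $\eps=0$ it degenerates to the heat equation for $\B$. Our main result is (see Theorems~\ref{thm:main} and~\ref{thm:chain})
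\smallskip

\textbf{Theorem\,B: }
Fix a finite range of collision numbers. For small $\eps\geq0$, the trajectories connecting frozen planet orbits in this range form a compact isolated invariant set of a flow $\psi_\eps$ on a finite dimensional vector space, and $\psi_\eps\to\psi_0$ in $C^1_{\rm loc}$ as $\eps\to0$. After an arbitrarily small perturbation, the Floer complex is defined for small $\eps$ and coincides with the complex of the heat flow.
\smallskip

The first assertion needs no nondegeneracy and covers all index differences. Since the configuration space is noncompact and the potential is singular, the theorem comes with two qualifications. First, we correct the metric by a term of finite rank. The correction can be taken to vanish on all loops in any prescribed compact part of the configuration space, and the functionals are left unchanged. Second, for $\eps>0$ we consider the trajectories lying over an arbitrarily large but fixed compact part of the configuration space, and the bound on $\eps$ depends on this part.
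\smallskip

{\bf Computation. }
By Theorem\,B the trajectories have a Conley index, which refines their Floer homology. We find (see Theorem~\ref{thm:Conley})
\smallskip

\textbf{Theorem\,C: }
For the frozen planet orbits with $m\geq1$ collisions this index is $S^{d}\vee S^{d+1}$, where $d=m+n-2$. Thus their Floer homology over $\Z/2\Z$ is one-dimensional in degrees $d$ and $d+1$, and zero otherwise.
\smallskip

This gives a multiplicity result of the type of the Arnold conjecture (see Corollary~\ref{cor:two}).
\smallskip

\textbf{Corollary\,D: }
For all $n\geq2$, $Z>n-1$, $m\geq1$ and every field $f$ of mean zero, there exist at least two frozen planet orbits with exactly $m$ collisions per period.
\smallskip

For one electron, results of this kind were derived from the Poincar\'e-Birkhoff theorem by Ortega~\cite{Ortega} and by Rebelo and Sim\~oes~\cite{RSim}. That theorem is not available for several electrons.
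\smallskip

{\bf Methods. }
In place of the Newton iteration of~\cite{SW} we use invariant manifolds. This idea comes from the work of Calsina, Mora and Sol\`a-Morales~\cite{CMS} and Scheel~\cite{Scheel} on elliptic equations in cylinders. It needs only one continuous derivative of the gradient, which is all one can expect here~\cite{CFV}. The other main issue is compactness, because the repulsion makes $\B$ unbounded from below. We surround the critical points by a collar which the heat flow cannot cross inwards. The condition we verify on the collar is modelled on one of Majer and Terracini~\cite{MT}, and it holds because two electrons on the same side cannot reach the nucleus together. Finally, the number of collisions cannot increase along the heat flow, by Sturm's theorem.
\smallskip

\textbf{Question: }
Does Theorem\,B hold without the two qualifications above?

\section{The regularized functional}\label{sec:reg}

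In this section we set up the regularization of~\cite{BOV,CFV} for $n$ electrons. Let $S^1=\R/\Z$ and
$$
 \Omega:=\{q_1>\dots>q_n\geq0\},\qquad
 \Omega_\delta:=\{q\in\Omega\mid q_1\leq1/\delta,\ d_1,\dots,d_{n-1}\geq\delta\},
$$
where $d_i:=q_i-q_{i+1}$ are the {\em gaps}. For the moment $W$ is any smooth function on $S^1\times\Omega$.

\subsection{Generalized solutions}

Put $E_i:=\dot q_i^2/2-Z/q_i$. A {\em generalized solution} is a continuous path in $\Omega$ such that the zeroes of $q_n$ (the {\em collisions}) are isolated, equation~\eqref{eq:Newton} holds away from them, and $\dot q_1,\dots,\dot q_{n-1},E_n$ extend continuously over them. An {\em orbit} is a $1$-periodic generalized solution.

Write $q_n=x^2$ and $dt=x^2d\tau$, with $x$ changing sign at collisions. In these Levi-Civita variables the generalized solutions are the solutions of the smooth ODE formed by
\begin{equation}\label{eq:LC}
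 2x''=(E_n-x^2\p_nW)x,\qquad E_n'=-2xx'\p_nW
\end{equation}
and the equations for the other electrons, on the invariant set $2x'^2-E_nx^2=Z$. In particular, $\dot q_n^2$ and $1/q_n$ are locally integrable, and $q_n\dot q_n$ tends to zero at collisions.

\subsection{The functional and its gradient}

Fix a sign $\iota=\pm1$. We write $H^k$ and $L^2=H^0$ for the Sobolev spaces of maps $z:\R\to\R^n$ such that $z_1,\dots,z_{n-1}$ are $1$-periodic and $z_n(\tau+1)=\iota z_n(\tau)$. The symbols $\la\,,\ra$ and $\|\ \|$ refer to $L^2(0,1)$.

Let $\nu$ be the Lebesgue measure on $S^1$. If $W$ does not depend on $t$, we also allow $\nu$ to be the Dirac measure at $0$, which is the choice made in~\cite{CFV}. For $z\in H^1$ with nonzero components we define $a_i$, $t_i$ and $q_i$ by
$$
 a_i:=\|z_i\|^2,\quad t_i'=\frac{z_i^2}{a_i},\quad
 \int_{S^1}\bigl(t_i(\tau)-\tau\bigr)d\nu=0,\quad q_i\circ t_i=z_i^2 .
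$$
Let $\DD$ be the set of such $z$ with $z_1,\dots,z_{n-1}>0$ and $q(S^1)\subset\Omega$. We say that $z$ {\em lies over} $\Omega_\delta$ if $q(S^1)\subset\Omega_\delta$. The regularized action $\B:\DD\to\R$ is
$$
 \B(z):=\sum_i\Bigl(2a_i\|z_i'\|^2+\frac{Z}{a_i}\Bigr)-\WW(z),\qquad
 \WW(z):=\int_0^1W(t,q(t))\,dt .
$$
For helium with $f=0$ and the Dirac measure, this is the functional $\B_{in}$ of~\cite{CFV}.

Let $F_i(\tau)$ be the value of $\p_iW(t,q(t))$ at $t=t_i(\tau)$. Define a number $\omega_i$ and a periodic function $R_i$ of bounded variation by
$$
 \omega_i:=\int_0^1F_i\,(z_i^2)'d\tau,\qquad
 dR_i=F_i\,(z_i^2)'d\tau-\omega_i\,d\nu,\qquad \int_0^1R_iz_i^2\,d\tau=0 .
$$
The following is proved in Appendix~\ref{sec:diff}. In contrast to~\cite[Appendix~A]{CFV}, it assumes nothing about the zeroes of $z_n$.

\begin{prop}\label{prop:diff}
The map $z\mapsto q$ is continuous in $H^1$, so that $\DD$ is open, and $\|\dot q_i\|^2=4a_i\|z_i'\|^2$. The functional $\WW$ has the $L^2$-gradient
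$$
 \nabla_i\WW=\frac{2}{a_i}\Gamma_iz_i,\qquad \Gamma_i:=z_i^2F_i+R_i .
$$
The map $\nabla\WW:\DD\to L^2$ is of class $C^1$, and its derivative at each point is a compact operator $H^1\to L^2$.
\end{prop}

Let $\|\ \|_{BV}$ be the supremum norm plus the total variation on $S^1$. The definitions give
\begin{equation}\label{eq:BV}
 \|\Gamma_i\|_{BV}\leq C_\delta(1+\|z'\|)\qquad\text{for $z$ over }\Omega_\delta .
\end{equation}

\subsection{Critical points}

\begin{prop}\label{prop:crit}
The map $z\mapsto q$ is 2-to-1 from the critical points of $\B$ onto the orbits whose number $m$ of collisions satisfies $(-1)^m=\iota$. The two preimages differ by the sign of $z_n$.
\end{prop}

\begin{pf}
We drop the index $i$. By Proposition~\ref{prop:diff}, the critical points are the $H^2$-solutions of
\begin{equation}\label{eq:crit}
 2a^2z''=(E-z^2F)z,\qquad E:=2a\|z'\|^2-Z/a-R .
\end{equation}
For such a solution $d(2a^2z'^2-Ez^2)=-\omega z^2d\nu$, so periodicity yields $\omega\int z^2d\nu=0$. For the Lebesgue measure this means $\omega=0$. For the Dirac measure it gives $\omega_i=0$ for $i<n$. Then $\omega_n=0$ as well, because $\sum\omega_i=\int\frac{d}{dt}W(q)\,dt=0$.

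Hence $2a^2z'^2-Ez^2$ is constant, and integration shows that the constant is $Z$. So the zeroes of $z$ are transverse. Since $\dot q=2az'/z$, the continuous function $E$ equals $\dot q^2/2-Z/q$, and
$$
 \ddot q=\frac{2a^2(z''z-z'^2)}{z^4}=-\frac{Z}{q^2}-F .
$$
Conversely, an orbit determines $a^{-1}=\int dt/q$. It determines the inverse of the time change as a primitive of $a/q$, the constant being fixed by the normalization. Let $z$ be the resulting square root of $q$ which changes sign at each zero. By~\eqref{eq:LC} it solves the first equation in~\eqref{eq:crit} with $E$ the energy of the electron. As $E'=-F(z^2)'$, we see that $\omega=0$ and that $E+R$ is constant. Integrating $2a^2z'^2-Ez^2=Z$ identifies the constant as the one in~\eqref{eq:crit}.
\end{pf}

By~\eqref{eq:crit}, critical points which converge in $H^1$ converge in $C^1$. So the collision number is locally constant on the critical set, also if $W$ varies in a smooth family.

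\section{Hamiltonian formulation}\label{sec:Ham}

Let $g=g(z)$ be the diagonal matrix with entries $4a_i$. The nonlocal Legendre transform of~\cite{CFV} turns $\B$ into the functional
$$
 \A(z,\eta):=\sum_i\Bigl(\la\eta_i,z_i'\ra-\frac{\|\eta_i\|^2}{8a_i}+\frac{Z}{a_i}\Bigr)-\WW(z)
$$
on $\DD\times L^2$. With $w:=g^{-1}\eta$ we have
\begin{equation}\label{eq:AB}
 \A=\B-\ee^2,\qquad \ee^2:=\sum_i2a_i\|w_i-z_i'\|^2 .
\end{equation}
So the critical points of $\A$ are those of $\B$, together with $w=z'$. We identify the two critical sets.

\subsection{The Conley-Zehnder index}

Consider the quadratic forms $2\la\zeta,\xi'\ra+\la S(\xi,\zeta),(\xi,\zeta)\ra$ on $H^1\times H^1$, where $S$ is symmetric and compact as an operator into $L^2\times L^2$. They define a convex set of self-adjoint operators with compact resolvent. Join the form $2\la\zeta,\xi'\ra-\|\zeta\|^2+\|\xi\|^2$ to a given form within this set. The {\em Conley-Zehnder index} of the given form is the net number of eigenvalues which pass from $[0,\infty)$ to $(-\infty,0)$ on the way. For a nondegenerate periodic orbit of a local Hamiltonian this is the usual index~\cite{RS}, with the sign for which it equals the Morse index in classical mechanics~\cite{Weber}.

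\begin{thm}\label{thm:index}
At each critical point, the Conley-Zehnder index of the Hessian of $\A$ equals the Morse index of $\B$.
\end{thm}

\begin{pf}
For $r\in[0,1]$ and $\vartheta\geq0$ put $g_{i,r}:=1-r+4ra_i$ and
\begin{align*}
 \mathfrak b_{r,\vartheta}(\xi)&:=(1-r)(\|\xi'\|^2+\|\xi\|^2)+rD^2\B(z)(\xi,\xi)+\vartheta\|\xi\|^2,\\
 \mathfrak a_{r,\vartheta}(\xi,\zeta)&:=\mathfrak b_{r,\vartheta}(\xi)-\sum_ig_{i,r}^{-1}\bigl\|\zeta_i-g_{i,r}\xi_i'-8r\la z_i,\xi_i\ra z_i'\bigr\|^2 .
\end{align*}
The terms $\|\xi_i'\|^2$ cancel in $\mathfrak a_{r,\vartheta}$. Since $z\in H^2$, Proposition~\ref{prop:diff} shows that $\mathfrak a_{r,\vartheta}$ belongs to the above class. The form $\mathfrak a_{0,0}$ is the reference form, and $\mathfrak a_{1,0}$ is the Hessian of $\A$ by~\eqref{eq:AB}. The projection $(\xi,\zeta)\mapsto\xi$ maps $\ker\mathfrak a_{r,\vartheta}$ isomorphically onto $\ker\mathfrak b_{r,\vartheta}$.

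Choose $\vartheta_0$ such that all $\mathfrak b_{r,\vartheta_0}$ are positive definite. Let $(r,\vartheta)$ run along the segments $(0,0)\to(0,\vartheta_0)\to(1,\vartheta_0)\to(1,0)$. No kernel occurs on the first two. On the third the derivative of the form is $-\|\xi\|^2$, which is negative definite on the kernel. So the index equals $\sum_{\vartheta>0}\dim\ker\mathfrak b_{1,\vartheta}$, which is the number of negative eigenvalues of $D^2\B(z)$.
\end{pf}

\subsection{The Floer equation and the heat equation}

A {\em correction} is a field of operators on $L^2$ given by a finite sum
$$
 K(z)\xi=\sum_\alpha\chi_\alpha(z)\la h_\alpha z,\xi\ra\,h_\alpha z .
$$
Here $h_\alpha\in C^\infty(S^1,\R^n)$, the products $h_\alpha z$ are taken componentwise, and the $\chi_\alpha:H^1\to[0,\infty)$ are smooth and bounded. With $G:=g^{-1}+K$ we consider
\begin{equation}\label{eq:Floer}
 \p_sz=-G\nabla_z\A,\qquad \eps^2\p_s\eta=-g\nabla_\eta\A .
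\end{equation}
For $\eps>0$ this is a negative gradient flow of $\A$. Where $K=0$ it is, up to rescaling $s$, Floer's equation for the compatible almost complex structure $(\xi,\zeta)\mapsto(-\eps g^{-1}\zeta,\eps^{-1}g\xi)$. For $\eps=0$ it says that $w=z'$ and that $z$ solves the {\em heat equation} $\p_sz=-G\nabla\B(z)$.

In the variable $u=(z,w)\in X:=H^1\times L^2$, equation~\eqref{eq:Floer} reads
\begin{equation}\label{eq:zw}
 \p_sz=w'+N(u),\qquad \eps^2\p_sw=w-z'+\eps^2\beta(u)w,
\end{equation}
where $N_i=c_iz_i$ and
\begin{align*}
 c_i&=\frac{\Gamma_i}{2a_i^2}+\frac{Z}{2a_i^3}-\frac{\|w_i\|^2}{a_i}-\sum_\alpha\chi_\alpha(z)\,D_z\A(h_\alpha z)\,h_{\alpha,i},\\
 \beta_i&=\frac{2}{a_i}\bigl(\la z_i',w_i\ra-\la z_i,N_i\ra\bigr).
\end{align*}
By Proposition~\ref{prop:diff} the maps $N:\DD\times L^2\to L^2$ and $\beta:\DD\times L^2\to\R^n$ are of class $C^1$, and $DN(u):X\to L^2$ is compact.

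An {\em $\eps$-trajectory} is a continuous map $u$ from $\R$ to a compact subset of $\DD\times L^2$ which solves~\eqref{eq:zw} in the sense of distributions. By linear elliptic or parabolic regularity, $\p_sz$, $w'$ and $\eps\p_sw$ are locally square integrable. Mollifying in $s$, we obtain
\begin{equation}\label{eq:energy}
 -\frac{d}{ds}\A(u)=\la\nabla_z\A,G\nabla_z\A\ra+2\eps^{-2}\ee^2,
\end{equation}
where the last term is absent for $\eps=0$. Hence the two limit sets of a trajectory consist of critical points.

From now on $W$ is given by~\eqref{eq:atom} unless stated otherwise. Fix a range $I=\{m,m+2,\dots,m'\}$ with $m\geq1$, and take $\iota=(-1)^m$. Let $\Crit_I$ be the set of critical points with collision number in $I$. Given $\delta>0$, let $\Ss_\eps$ be the set of $\eps$-trajectories over $\Omega_\delta$ whose limit sets lie in $\Crit_I$.

\begin{thm}\label{thm:main}
There exist a correction $K$, vanishing near $\Crit_I$ and over any prescribed compact subset of $\Omega$, and $\delta_0>0$ such that the following hold.

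(a) Every $0$-trajectory with limit sets in $\Crit_I$ lies over $\Omega_{\delta_0}$.

(b) For each $\delta<\delta_0$ there are $\eps_0>0$, a finite dimensional vector space $Y$, a compact set $U\subset Y$, and for $\eps\in[0,\eps_0]$ flows $\psi_\eps^s$ on $Y$ and embeddings $\Theta_\eps:Y\to X$ with these properties:
\begin{itemize}
\item $\psi^s_\eps(p)$, its first derivatives in $(s,p)$, and $\Theta_\eps(p)$ are continuous in $(\eps,s,p)$;
\item the maximal invariant subset $\Sigma_\eps$ of $U$ for $\psi_\eps$ lies in the interior of $U$;
\item $p\mapsto\bigl(s\mapsto\Theta_\eps(\psi_\eps^sp)\bigr)$ is a bijection from $\Sigma_\eps$ onto $\Ss_\eps$.
\end{itemize}
\end{thm}

The proof is given in the next three sections.

\section{A priori bounds for frozen planet orbits}\label{sec:apriori}

In this section we bound the orbits of a family of problems. One parameter will serve to construct $K$, and the others to decouple the innermost electron.

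\subsection{Virial identities}\label{ss:virial}

For $\lambda=(\theta,\kappa,\sigma)\in[0,1]\times[0,\infty)\times[0,1]$ let $\B_\lambda$ be the functional associated to
$$
 W_\lambda:=\sum_{i<j<n}\frac{1}{q_i-q_j}+\sum_{i<n}\Bigl(\frac{1}{q_i-\sigma q_n}+\frac{\kappa}{q_i^2}\Bigr)+\theta f(t)\sum_iq_i .
$$
The atom is $\lambda=(1,0,1)$. Let $\varphi(d)$ be the product of $d^{-2}$ with a smooth nonincreasing function which equals $1$ near $0$ and vanishes for $d\geq1$. Then $-d\,\varphi'(d)\geq2\varphi(d)$. Put $\Pi_0:=\sum_{i<n}\varphi(d_i)$.

Consider an orbit $q$ for $W_\lambda+\mu\Pi_0$ with $\mu\geq0$. Its potential energy, including the nuclear attraction but not the field, is $V_{-1}+V_+$. Here $V_{-1}$ is homogeneous of degree $-1$ and $V_+:=\kappa\sum_{i<n}q_i^{-2}+\mu\Pi_0$. We write
$$
 H:=\tfrac12|\dot q|^2+V_{-1}+V_+,\qquad \TT:=\tfrac12\|\dot q\|^2,\qquad\PP:=\int_0^1V_+\,dt .
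$$
All electrons push the innermost one inwards, so
\begin{equation}\label{eq:inner}
 \ddot q_n\leq-Z/q_n^2-\theta f .
\end{equation}
As $f$ has mean zero, there is at least one collision.

\begin{lemma}\label{lem:virial}
With a constant $C$ depending only on $n$ and $f$,
$$
 \B_\lambda\geq3\TT+\PP-C\sqrt\TT,\quad
 H(t)\leq-\TT-\PP+C\sqrt\TT,\quad
 \int_0^1\frac{Z\,dt}{q_n}\leq2\TT+C\sqrt\TT .
$$
If $\mu=0$, then also $\B_\lambda\leq3\TT+\PP+C\sqrt\TT$.
\end{lemma}

\begin{pf}
We have $|\int fq_i\,dt|\leq C\sqrt\TT$. Moreover $q\cdot\nabla V_+\leq-2V_+$, with equality if $\mu=0$. Integrating the derivative of the continuous function $q\cdot\dot q$ gives
$$
 -\int_0^1V_{-1}\,dt\geq2\TT+2\PP-\theta\int_0^1f\sum_iq_i\,dt,
$$
again with equality if $\mu=0$. This yields the bounds for $\B_\lambda$ and for the mean of $H$. The oscillation of $H$ is at most $C\sqrt\TT$ because $\dot H=-\theta f\sum\dot q_i$. For the third inequality multiply~\eqref{eq:inner} by $q_n$ and integrate.
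\end{pf}

\begin{lemma}\label{lem:b}
There is $b>0$ such that, for all $\lambda$, every orbit for $W_\lambda$ with at most $m'$ collisions satisfies $\B_\lambda<b$.
\end{lemma}

\begin{pf}
It suffices to bound $h:=\TT+\PP$. If $h$ is large, then $-nZ/q_n\leq H\leq-h/2$. So $q_n\leq2nZ/h$, and~\eqref{eq:inner} gives $\ddot q_n\leq-h^2/C$. Some interval between consecutive collisions has length at least $1/m'$. At its midpoint $q_n\geq h^2/(8Cm'^2)$. The two bounds on $q_n$ are incompatible for large $h$.
\end{pf}

We fix this $b$. By Lemma~\ref{lem:virial} there is $L$, independent of $\lambda$ and $\mu$, such that
\begin{equation}\label{eq:L}
 \B_\lambda\leq b\quad\Longrightarrow\quad\TT+\PP\leq L .
\end{equation}
Each $q_i$ then oscillates by at most $\sqrt{2L}$. Hence
\begin{equation}\label{eq:kappa}
 q_n\leq\sqrt{2L},\qquad q_{n-1}\geq\sqrt{\kappa/L}-\sqrt{2L}.
\end{equation}
We fix $\kappa_0$ so large that~\eqref{eq:kappa} forces $d_{n-1}\geq1$ for $\kappa=\kappa_0$, and that Lemma~\ref{lem:end} below applies. (Its proof uses only what we have shown so far.) Let $\Lambda$ be the polygonal path
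$$
 (1,0,1)\to(0,0,1)\to(0,\kappa_0,1)\to(0,\kappa_0,0).
$$

\subsection{Absence of multiple collisions}

\begin{lemma}\label{lem:collapse}
Let $q\in H^1([t_0,t_*],\R^n)$ be a generalized solution for $W_{(\theta,0,1)}$ on $[t_0,t_*)$ with $\int dt/q_n<\infty$. Then $q_{n-1}(t_*)>0$.
\end{lemma}

\begin{pf}
Suppose that exactly $q_k,\dots,q_n$ vanish at $t_*$, with $k<n$. The forces which the field and the other electrons exert on this cluster are bounded near $t_*$, and hence so is its energy $H_c$. Put
$$
 r^2:=\sum_{i\geq k}q_i^2,\qquad T_c:=\tfrac12\sum_{i\geq k}\dot q_i^2,\qquad T_a:=T_c-\tfrac12\dot r^2\geq0 .
$$
The Lagrange-Jacobi identity reads $r\ddot r+\dot r^2=T_c+H_c+O(r)$. So McGehee's variable $v:=r^{1/2}\dot r$, see~\cite{McG}, satisfies
$$
 \dot v\geq r^{-1/2}(T_a-C).
$$
Now $r^{-1/2}\leq q_n^{-1/2}$ is integrable, and $v$ cannot be eventually positive because $r\to0$. So $v$ is bounded and $r^{-1/2}T_a$ is integrable. Since $\dot r/r=vr^{-3/2}$ and $\log r\to-\infty$, we conclude
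\begin{equation}\label{eq:ints}
 \int^{t_*}r^{-1/2}T_a\,dt<\infty,\qquad\int^{t_*}r^{-3/2}dt=\infty .
\end{equation}
Let $x:=q_n/q_k\in[0,1)$ and $J:=q_k\dot q_n-q_n\dot q_k=q_k^2\dot x$. Note that $J^2\leq2r^2T_a$ and $q_k\leq r\leq\sqrt n\,q_k$. The equations of motion give
$$
 \dot J\leq-\frac{Zq_k}{q_n^2}+\frac{Zq_n}{q_k^2}-\frac{q_k+q_n}{(q_k-q_n)^2}+Cr .
$$
As $Z\geq1$ and $1/x-x^2\geq1-x$, this implies
$$
 x\dot J\leq-\frac{1}{q_k}\Bigl(Z\Bigl(\frac1x-x^2\Bigr)+x\Bigr)+Cr\leq-\frac1r+Cr .
$$
The function $Q:=r^{-1/2}xJ$ is continuous at the collisions. Between them
$$
 \dot Q\leq-r^{-3/2}+C+Cr^{-1/2}T_a+Cr^{-1}\sqrt{T_a}
 \leq-\tfrac12r^{-3/2}+C+C'r^{-1/2}T_a .
$$
By~\eqref{eq:ints}, $Q\to-\infty$. Then $\frac{d}{dt}x^2=2Qr^{1/2}/q_k^2\leq-r^{-3/2}$ near $t_*$. So $x^2\to-\infty$, which is absurd.
\end{pf}

\subsection{A collar without critical points}

Let $\varphi_\infty:\R\to[0,\infty)$ be smooth and unbounded, zero on $(-\infty,0]$, and with $\varphi_\infty'>0$ on $(0,\infty)$. For $R>0$ put
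$$
 \Pi(q):=\Pi_0(q)+\varphi_\infty(q_1-R),\qquad\Phi(z):=\int_0^1\Pi(q(t))\,dt .
$$
Section~\ref{sec:reg} applies to $\B_\lambda-\mu\Phi$, which is the functional of $W_\lambda+\mu\Pi$.

\begin{prop}\label{prop:apriori}
There are arbitrarily large $c,R$ and $\delta_0>0$ such that the following hold for all $\lambda\in\Lambda$.

(a) The set $\{\B_\lambda\leq b,\ \Phi\leq c+1\}$ lies over $\Omega_{\delta_0}$. On it, $\|z\|_{H^1}$ and the $1/a_i$ are uniformly bounded.

(b) If $\mu\geq0$, every critical point of $\B_\lambda-\mu\Phi$ in this set satisfies $\Phi\leq c-2$. So does every critical point of $\B_\lambda$ with $\B_\lambda\leq b$.
\end{prop}

\begin{pf}
{\em Step 1. Orbits for $W_\lambda+\mu\Pi$ or $W_\lambda+\mu\Pi_0$ with $\TT\leq L'$ satisfy $q_1\leq R_0(L')$, independently of $\lambda\in\Lambda$, $\mu$ and $R$.}

The oscillations of the $q_i$ are bounded and $q_n$ has a zero. If the claim fails, we thus find $k\leq n-1$ and a sequence along which $q_1,\dots,q_k\to\infty$ uniformly while the other $q_i$ stay bounded. Add the first $k$ equations and integrate. The forces within this group cancel, $\varphi'(d_k)$ vanishes, and $\varphi_\infty$ pushes inwards. Hence
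$$
 0\leq\int_0^1\sum_{i\leq k}\frac{-Z+n-k+o(1)}{q_i^2}\,dt,
$$
which contradicts $Z>n-1$.

{\em Step 2. The integral $\int\Pi_0\,dt$ is uniformly bounded on the orbits for $W_\lambda+\mu\Pi_0$ with $\B_\lambda\leq b$.}

Otherwise take a sequence along which it tends to infinity. By~\eqref{eq:L} we have $\mu\to0$. By Step~1 we may assume that $\lambda$ converges, and that the orbits converge uniformly and weakly in $H^1$ to a loop $q$. Some gap of $q$ has a zero.

By Lemma~\ref{lem:virial}, $\int dt/q_n$ and $H$ are bounded above along the sequence. At a maximum of $q_n$ the attraction is therefore bounded, and hence so is the repulsion. Recalling that $d_{n-1}\geq1$ if $\sigma<1$, we find a time $t_0$ at which all gaps of $q$ are positive. Let $t_*>t_0$ be the first time at which one of them vanishes.

On compact subintervals of $[t_0,t_*)$ the functions $E_i$ and $\dot E_i$ are bounded in $L^1$ along the sequence. So the $E_i$ are uniformly bounded there, and we can pass to the limit in~\eqref{eq:LC}. Thus $q$ is a generalized solution for $W_\lambda$ on $[t_0,t_*)$, with $H$ bounded above.

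We have $q_{n-1}(t_*)>0$. For $\kappa=0$ this is Lemma~\ref{lem:collapse}. For $\kappa>0$ it holds because $1/q_{n-1}\in L^2$, so that $\log q_{n-1}$ has bounded variation. Now either $q_n(t_*)>0$, or the force of the other electrons on $q_n$ is bounded near $t_*$. In both cases all $E_i$ are bounded below near $t_*$. Then the bound on $H$ keeps the gaps away from zero, a contradiction.

{\em Step 3.} Choose $c$ such that $c-2$ exceeds the bound of Step~2. Apart from the field term, $W_\lambda$ is at most $C(1+\Pi_0)$. So on the set in (a) we have $\TT+\sum Z/a_i\leq L'$, with $L'\geq L$ independent of $R$. Choose $R\geq R_0(L')$. By Step~1 the term $\varphi_\infty$ vanishes along the orbits in (b), so (b) follows from Step~2. On the set in (a), the bounds on $\TT$ and $\Phi$ bound $q_1$, as well as $\|1/d_i\|$ and the variation of $\log d_i$. This proves (a).
\end{pf}

\section{Compactness}\label{sec:compact}

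In this section and the next we consider equation~\eqref{eq:zw} for all $\lambda\in\Lambda$ at once. The correction may depend continuously on $\lambda$, and all constants are uniform in $\lambda$. We mostly omit $\lambda$ from the notation.

\subsection{Choice of the correction}

\begin{prop}\label{prop:barrier}
There is a correction, supported in $\{\Phi>c-1\}$ and invariant under $z_n\mapsto-z_n$, such that all $0$-trajectories with $\B\leq b$ satisfy $\Phi<c+1$.
\end{prop}

\begin{pf}
Consider the collar $\mathcal C:=\{\B\leq b,\ c\leq\Phi\leq c+1\}$. We claim that for each $z\in\mathcal C\cap H^2$ there is $h\in C^\infty(S^1,\R^n)$ with
\begin{equation}\label{eq:direction}
 D\B(z)(hz)<0<D\Phi(z)(hz).
\end{equation}
First, the linear form $h\mapsto D\Phi(z)(hz)$ is not zero. Indeed, a constant $h$ just rescales the $q_i$. So otherwise $\int q_i\p_i\Pi\,dt=0$ for all $i$. As $q_n>0$ almost everywhere, the cases $i=n,n-1,\dots,1$ show in turn that $\varphi'(d_{n-1}),\dots,\varphi'(d_1),\varphi_\infty'(q_1-R)$ vanish identically. This would give $\Phi=0$.

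Hence if~\eqref{eq:direction} has no solution, there is $\mu\geq0$ with $z_i\nabla_i(\B-\mu\Phi)=0$ for all $i$. The $n$-th component of the gradient also vanishes almost everywhere on $\{z_n=0\}$, because $z_n''$ does. So $z$ is a critical point of $\B-\mu\Phi$, contrary to Proposition~\ref{prop:apriori}(b). This proves the claim.

By Proposition~\ref{prop:apriori}(a) and~\eqref{eq:BV} we have $|\la\nabla\Phi,g^{-1}\nabla\B\ra|\leq C_1\|\nabla\B\|$ on $\mathcal C\cap H^2$. The critical values are bounded below by Lemma~\ref{lem:virial}, and $G\geq g^{-1}$. So by~\eqref{eq:energy} every $0$-trajectory with $\B\leq b$ satisfies
$$
 \int_{\{s\mid z(s)\in\mathcal C\}}\|\nabla\B\|^2ds\leq C_2 .
$$
The constants $C_1,C_2$ do not depend on $K$. Fix $M>C_1C_2$. The set of pairs $(\lambda,z)$ with $z\in\mathcal C$ and $\|\nabla\B(z)\|\leq M$ is bounded in $H^2$ and compact in $\Lambda\times H^1$. Cover it by finitely many open subsets of $\{\Phi>c-1\}$, on each of which~\eqref{eq:direction} holds with a fixed $h_\alpha$. Choose invariant bump functions $\chi_\alpha$ supported in these sets and their mirror images, so large that
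$$
 -\la\nabla\Phi,K\nabla\B\ra=\sum_\alpha\chi_\alpha\,|D\B(h_\alpha z)|\,|D\Phi(h_\alpha z)|
$$
is at least $C_1M$ on the compact set. This expression is nonnegative everywhere.

Along a trajectory in $\mathcal C$ we now have $\frac{d}{ds}\Phi\geq0$ where $\|\nabla\B\|\leq M$, and $\frac{d}{ds}\Phi\geq-C_1\|\nabla\B\|^2/M$ elsewhere. So $\Phi$ decreases by at most $C_1C_2/M<1$ during a stay in $\mathcal C$. A trajectory which reaches $\Phi=c+1$ therefore never returns to $\Phi=c$. But its forward limit set lies in $\{\Phi\leq c-2\}$.
\end{pf}

We fix this $K$. Since $c$ and $R$ can be taken as large as we like, it has the vanishing property in Theorem~\ref{thm:main}. Part (a) of that theorem follows from Lemma~\ref{lem:b} and Propositions~\ref{prop:apriori} and~\ref{prop:barrier}. We also fix $\delta<\delta_0$.

\subsection{The linear equation}

For $\eps\in[0,1]$ and $v=(v_1,v_2)$ with values in $L^2\times L^2$ consider
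\begin{equation}\label{eq:linear}
 \p_sz=w'+v_1,\qquad\eps^2\p_sw=w-z'+\eps v_2 .
\end{equation}
Equation~\eqref{eq:zw} is the case $v=(N,\eps\beta w)$. We expand each component in the functions $e^{\ii k\tau}$, $k\in\pi\Z$, of the appropriate parity. Put
$$
 r=r(\eps,k):=\frac{2}{1+\sqrt{1+4\eps^2k^2}},\qquad\text{so that}\quad\eps^2r^2k^2=1-r .
$$
The function $r|k|$ increases with $|k|$ and is at least $1/2$ for $k\neq0$. The substitution
\begin{equation}\label{eq:xy}
 (z_k,w_k)=x_k\,(1,\ii rk)+y_k\,(\ii\eps^2rk,1)
\end{equation}
has determinant $2-r$. It turns~\eqref{eq:linear} into
$$
 \p_sx_k=-rk^2x_k+v_k^-,\qquad\eps^2r\,\p_sy_k=y_k+\eps r\,v_k^+,
$$
where
$$
 v_k^-=\frac{v_{1,k}-\ii\eps rk\,v_{2,k}}{2-r},\qquad
 v_k^+=\frac{v_{2,k}-\ii\eps rk\,v_{1,k}}{2-r},\qquad|v_k^\pm|\leq|v_k| .
$$
The two vectors in~\eqref{eq:xy} have $X$-norms at most $C(1+|k|)$ and $C/r$. A bounded solution satisfies
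\begin{equation}\label{eq:Green}
 x_k(s)=\int_{-\infty}^se^{-rk^2(s-s')}v_k^-\,ds',\qquad
 y_k(s)=-\frac1\eps\int_s^\infty e^{(s-s')/(\eps^2r)}v_k^+\,ds' .
\end{equation}
Here $k\neq0$ in the first formula, and the second means $y_k=0$ if $\eps=0$. The two kernels have $L^1$-norms $1/(rk^2)$ and $\eps r\leq1/|k|$.

For $l\geq\pi$ let $\Delta_l$ be the projection onto the modes $l\leq|k|<2l$. On these modes $r$ varies at most by a factor $2$. So~\eqref{eq:Green} and Minkowski's inequality give, with an absolute constant,
\begin{equation}\label{eq:block}
 \sup_s\|\Delta_lz'\|+l\sup_s\|\Delta_lw\|\leq C\sup_s\|\Delta_lv\| .
\end{equation}
If $v$ is bounded and $\|\Delta_lv_2\|\leq\frac{l}{2C}\|\Delta_lw\|$ for all $s$, we can absorb $v_2$ and obtain
\begin{equation}\label{eq:tail}
 \sup_s\|\Delta_lu\|_X\leq C'\sup_s\|\Delta_lv_1\| .
\end{equation}

\subsection{Uniform bounds for trajectories}

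\begin{prop}\label{prop:compact}
For small $\eps\geq0$, all $\eps$-trajectories over $\Omega_\delta$ with $\A\leq b$ take values in one compact subset of $\DD\times L^2$. Any sequence of them with $\eps\to0$ has a subsequence which converges in $C^0_{\rm loc}(\R,X)$ to a $0$-trajectory.
\end{prop}

\begin{pf}
Over $\Omega_\delta$ the quantities $\|z\|_\infty$, $\WW$ and $K$ are bounded, so $G\leq Cg^{-1}$. At the limit points $\A=\B\geq-C$. Thus~\eqref{eq:energy} and~\eqref{eq:AB} give
\begin{equation}\label{eq:basic}
\begin{gathered}
 \int_\R\sum_ia_i\|\p_sz_i\|^2ds\leq C,\qquad\int_\R\ee^2ds\leq C\eps^2,\\
 \sum_i\Bigl(2a_i\|z_i'\|^2+\frac{Z}{a_i}\Bigr)\leq C_0+\ee^2 .
\end{gathered}
\end{equation}

{\em Lower bound for $a_i$.} Consider the times with $a_i\leq Z/(2C_0)$. They form a bounded set, since $\ee\to0$ at both ends. There $Z\leq2a_i\ee^2$, so
$$
 |\p_s\sqrt{a_i}|\leq\|\p_sz_i\|\leq C\ee\sqrt{a_i}\,\|\p_sz_i\| .
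$$
The integral of the right hand side is at most $C\eps$. Hence $a_i\geq Z/(4C_0)$ for small $\eps$. It follows that $\|z'\|+\|w\|\leq C(1+\ee)$.

{\em Bound for $w$.} We may assume $\eps>0$. Each interval of length $\eps^2$ contains a time with $\ee\leq C$. By~\eqref{eq:Floer} and~\eqref{eq:basic} we have $\int\|\p_s\eta\|^2ds\leq C\eps^{-2}$, so $\eta$ changes by at most $C$ on the interval. Thus $\|w\|\leq C$.

{\em Bound for $z'$.} Let $M:=1+\sup_s\|z'\|$, which is finite. By~\eqref{eq:BV} we have $\|c_i\|_{BV}+|\beta_i|\leq CM$. So the translate of $N_i=c_iz_i$ by $1/l$ differs from $N_i$ in $L^2$ by at most $C(Ml^{-1/2}+M^2l^{-1})$. The same bound follows for $\|\Delta_lN\|$. By~\eqref{eq:tail},
\begin{equation}\label{eq:tailM}
 \sup_s\|\Delta_lu\|_X\leq C(Ml^{-1/2}+M^2l^{-1})\qquad\text{for }l\geq CM .
\end{equation}
Let $P$ be the projection onto the modes $|k|<l_0$. By~\eqref{eq:basic},
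$$
 \|Pz'(s)\|^2\leq\int_s^{s+1}\bigl(\|z'\|^2+2l_0\|z'\|\,\|\p_sz\|\bigr)ds'\leq Cl_0 .
$$
For large $M$ take $l_0=M^{3/2}$ and sum~\eqref{eq:tailM} over $l=2^jl_0$. We get $M\leq CM^{3/4}$, so $M$ is bounded. Now~\eqref{eq:tailM} proves the first assertion.

By~\eqref{eq:basic} the maps $s\mapsto z(s)$ are equicontinuous in $L^2$, hence by compactness in $H^1$. For each $k$, the coefficient $w_k-\ii kz_k=y_k/r-\ii k(1-r)x_k$ tends to zero uniformly as $\eps\to0$. With~\eqref{eq:tailM} this shows that $\sup_s\|w-z'\|\to0$. The Arzel\`a-Ascoli theorem gives the subsequence, and we pass to the limit in~\eqref{eq:zw}.
\end{pf}

\subsection{The collision number}

Along a $0$-trajectory the last component solves the linear equation $\p_sz_n=z_n''+c_nz_n$ on $\R/2\Z$, with $c_n$ bounded. By Angenent's form of Sturm's theorem~\cite{Ang}, a nonzero solution of such an equation has finitely many zeroes for each $s$, and their number does not increase with $s$. By~\eqref{eq:block} the trajectory is precompact in $C^1$. So for large $|s|$ the number of zeroes in $[0,1)$ is the collision number of the corresponding limit set.

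\begin{lemma}\label{lem:closed}
If $(\lambda_j,\eps_j)\to(\lambda,0)$ and $u_j\in\Ss_{\eps_j}$ for the parameter $\lambda_j$, then a subsequence converges in $C^0_{\rm loc}(\R,X)$ to an element of $\Ss_0$ for the parameter $\lambda$.
\end{lemma}

\begin{pf}
Let $\mathcal L$ be the set of accumulation points of all sequences $u_j(s_j)$. By Proposition~\ref{prop:compact} it is compact, and it suffices to show that its critical points lie in $\Crit_I$.

Suppose that the compact set $\mathcal L_-$ of critical points in $\mathcal L$ with fewer than $m$ collisions is nonempty. Choose $p\in\mathcal L_-$ of least action, and times with $u_j(s_j)\to p$ along a subsequence. Take a closed neighbourhood of $\mathcal L_-$ in which, for parameters near $\lambda$, all critical points have fewer than $m$ collisions. The trajectory $u_j$ reaches its boundary at a first time $s_j'>s_j$.

A subsequence of $u_j(\cdot+s_j')$ converges to a $0$-trajectory $u$ in $\mathcal L$, and $u(0)$ is not critical. Either $u$ passes through $p$ at a negative time, or $u(s)$ stays in the neighbourhood for all $s\leq0$. In both cases $z_n(s)$ has fewer than $m$ zeroes for some $s<0$. By Sturm's theorem the forward limit set of $u$ lies in $\mathcal L_-$. Its action is less than $\A(u(0))\leq\A(p)$, a contradiction.

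Critical points with more than $m'$ collisions are excluded in the same way, going backwards in time from one of largest action.
\end{pf}

In particular, the set $\KK$ of all values of trajectories in $\Ss_0$, for all $\lambda\in\Lambda$, is compact.

\section{The adiabatic limit}\label{sec:adiabatic}

\subsection{Finite dimensional reduction}\label{ss:reduction}

In this subsection we prove Theorem~\ref{thm:main}(b).
\smallskip

{\bf Cutoff. }
Let $\delta_1>0$ be a small absolute constant, fixed below. The operator $DN(u)$ is compact and depends continuously on $u$. So we find $\varrho>0$ and a projection $P$ onto the modes $|k|\leq k_1$ with the following properties. On the $5\varrho$-neighbourhood of $\KK$ the maps $N$ and $\beta$ are defined and bounded in $C^1$, the norms $\|N(u)\|_{BV}$ are bounded, and $\|DN(u)(1-P)\|\leq\delta_1$. Moreover, $\|(1-P)u\|_X<\varrho$ on $\KK$.

Choose a smooth function $\chi_1:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Choose a smooth function $\chi_2$ on $PX$ which equals $1$ near $P\KK$, is supported within distance $\varrho$ of $P\KK$, and is invariant under the change of sign of the last components. Put
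$$
 \hat u=(\hat z,\hat w):=Pu+\chi_1\bigl(\|(1-P)u\|_X/\varrho\bigr)(1-P)u,
$$
$$
 \NN_\eps(u):=\chi_2(Pu)\,\bigl(N(\hat u),\ \eps\beta(\hat u)\hat w\bigr).
$$
Where $\chi_2(Pu)\neq0$, the point $\hat u$ is within $4\varrho$ of $\KK$. So $\NN_\eps:X\to L^2\times L^2$ is a bounded $C^1$-map, and
\begin{equation}\label{eq:DN}
 \|D\NN_\eps(u)\xi\|\leq(C\delta_1+C_1\eps)\|\xi\|_X+C_1\|P\xi\|_X
\end{equation}
with an absolute constant $C$. We call~\eqref{eq:linear} with $v=\NN_\eps(u)$ the {\em modified equation}. Near $\KK$ it agrees with~\eqref{eq:zw}.
\smallskip

{\bf The solution operator. }
Let $\gamma=\pi^2(j+\frac12)^2$ for a large integer $j$. Denote by $L^2_\gamma$ the space of functions on $\R$ which are square integrable after multiplication by $e^{-\gamma|s|}$. The {\em slow part} of $u\in X$ is the collection of the $x_k$ with $k^2<\gamma$. The slow parts form a finite dimensional real vector space $Y$.

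If $\eps$ is small in terms of $\gamma$, then $1/(\eps^2r)\geq2\gamma$, the numbers $rk^2-\gamma$ and $k^2-\gamma$ have the same sign, and
\begin{equation}\label{eq:gap}
 \frac{1+|k|}{|rk^2-\gamma|}\leq2\qquad\text{for all }k\in\pi\Z .
\end{equation}
Indeed, for $|k|\leq2\sqrt\gamma$ we have $r\to1$ as $\eps\to0$, and $|k^2-\gamma|\geq\frac\pi2(|k|+\sqrt\gamma)$. For $|k|>2\sqrt\gamma$ monotonicity gives $r|k|\geq\sqrt\gamma$, so $rk^2-\gamma\geq\sqrt\gamma\,|k|/2$.

Given $p\in Y$ and $v\in L^2_\gamma$, equation~\eqref{eq:linear} therefore has exactly one solution $u\in L^2_\gamma(\R,X)$ with slow part $p$ at $s=0$. Its slow modes are
\begin{equation}\label{eq:slow}
 x_k(s)=e^{-rk^2s}p_k+\int_0^se^{-rk^2(s-s')}v_k^-\,ds',
\end{equation}
and the remaining $x_k$ and all $y_k$ are given by~\eqref{eq:Green}. We write it as $u=\mathcal H_\eps p+\RR_\eps v$. By Young's inequality, the operators $v_k^-\mapsto x_k$ and $v_k^+\mapsto y_k$ have norms at most $2/|rk^2-\gamma|$ and $2\eps r$ on $L^2_\gamma$. Summing over $k$ and using~\eqref{eq:gap}, we get
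\begin{equation}\label{eq:R}
 \|\RR_\eps\|\leq C,\qquad\|P\RR_\eps\|\leq C\bigl((1+k_1)/\gamma+\eps\bigr)
\end{equation}
with an absolute constant $C$. On each mode $\RR_\eps$ depends continuously on $\eps$, including at $\eps=0$. So $\eps\mapsto\RR_\eps$ is strongly continuous.
\smallskip

{\bf The flow. }
We choose $\delta_1$ small, then $\gamma$ large, then $\eps$ small. By~\eqref{eq:DN} and~\eqref{eq:R} the map
$$
 v\longmapsto\NN_\eps(\mathcal H_\eps p+\RR_\eps v)
$$
then contracts $L^2_\gamma$ by the factor $1/2$. Its fixed point $v(p)$ depends continuously on $(\lambda,\eps,p)$. Thus the modified equation has exactly one solution $u_p\in L^2_\gamma$ with slow part $p$ at $s=0$.

Next we differentiate in a direction $\xi\in Y$. Let $A_h$ be multiplication by the mean of $D\NN_\eps$ over the segment from $u_p(s)$ to $u_{p+h\xi}(s)$. Then $\|A_h\RR_\eps\|\leq1/2$ and
$$
 \frac{v(p+h\xi)-v(p)}{h}=(1-A_h\RR_\eps)^{-1}A_h\mathcal H_\eps\xi .
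$$
By dominated convergence, $A_h\to A_0$ strongly as $h\to0$, and $A_0$ is strongly continuous in $(\lambda,\eps,p)$. The Neumann series shows that the partial derivatives of $v$ exist and are continuous in $(\lambda,\eps,p)$. Moreover, the derivative of $u_p$ in direction $\xi$ is the unique solution in $L^2_\gamma$ of the linearized equation with slow part $\xi$ at $s=0$.

The function $v(p)$ is uniformly bounded, with $\|\Delta_lv_1\|\leq Cl^{-1/2}$ and $\|\Delta_lv_2\|\leq C\|\Delta_lw\|$. So~\eqref{eq:tail} gives $\sup_s\|\Delta_lu_p\|_X\leq Cl^{-1/2}$ for large $l$. Each single mode of $u_p(s)$ is continuous in $(\lambda,\eps,s,p)$; for $y_k$ at $\eps=0$ this holds because $|y_k|\leq C\eps$. Hence $u_p(s)\in X$ is continuous in all these variables.

Define $\Theta_\eps(p):=u_p(0)$, and let $\psi_\eps^s(p)$ be the slow part of $u_p(s)$. As $L^2_\gamma$ is invariant under shifts, uniqueness shows that $\psi_\eps$ is a flow and that $u_p(s)=\Theta_\eps(\psi^s_\eps p)$. Taking the slow part is a left inverse of $\Theta_\eps$. The asserted continuity of the derivatives of $\psi_\eps$ follows from~\eqref{eq:slow}.
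\smallskip

{\bf Isolation. }
Fix $\lambda$. Let $\KK_\lambda\subset\KK$ be the set of values of $\Ss_0$ for this parameter, and let $\Sigma\subset Y$ be the set of their slow parts. Trajectories in $\Ss_0$ are bounded solutions of the modified equation, so $\KK_\lambda=\Theta_0(\Sigma)$.

Choose a neighbourhood of $\KK_\lambda$ which lies over $\Omega_\delta$, on which the equation is unmodified, and in which all critical points for parameters near $\lambda$ belong to $\Crit_I$. Let $U$ be a compact neighbourhood of $\Sigma$ which $\Theta_\eps$ maps into it, for all parameters near $(\lambda,0)$. Then each orbit of $\psi_\eps$ which stays in $U$ yields an element of $\Ss_\eps$.

Conversely, apply Lemma~\ref{lem:closed} to shifted trajectories. It shows that, for parameters near $(\lambda,0)$, all values of any $u\in\Ss_\eps$ are close to $\KK_\lambda$. So $u$ is a bounded solution of the modified equation. Hence $u=u_p$ for some $p$, and its slow part stays in the interior of $U$. This proves Theorem~\ref{thm:main}.
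\hfill$\square$
\smallskip

We record two consequences. First, the same $U$ works for all nearby parameters. By invariance of the Conley index under continuation~\cite{Conley},
\begin{equation}\label{eq:continuation}
 \text{the Conley index of $\Sigma_\eps$ is independent of small $\eps$ and of $\lambda\in\Lambda$.}
\end{equation}
Second, the linearized heat equation at $z\in\Crit_I$ is $\p_s\xi=-L_z\xi$ with $L_z:=G\,D\nabla\B(z)$. This operator is self-adjoint for the inner product $\la G^{-1}\cdot,\cdot\ra$, and its spectrum lies above $-\gamma$ if $\gamma$ was chosen large. Its solutions in $L^2_\gamma$ are spanned by the eigensolutions with eigenvalue less than $\gamma$. So at the corresponding rest point, $D\psi_0^s$ is conjugate to $e^{-sL_z}$ on the sum of these eigenspaces. In particular, the dimensions of its unstable and neutral subspaces are the Morse index and the nullity of $z$.

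\subsection{The chain complexes}

We return to the atom $\lambda=(1,0,1)$. Without field the critical points come in circles, so we need a perturbation in order to count trajectories. We add to $\A$ and $\B$ a linear function $\la\ell,z\ra$, where $\ell$ is a trigonometric polynomial with slow modes only. We also add to $K$ a rapidly convergent sum of operators $\xi\mapsto\chi(z)\la\zeta,\xi\ra\zeta$, with bump functions $\chi\geq0$ and trigonometric polynomials $\zeta$.

A small perturbation of this kind changes $N$ near $\KK$ by a $C^1$-small map whose values are bounded in $H^1$. So the construction of $\psi_\eps$ and $\Theta_\eps$ applies with the perturbation as a further parameter. Let $\OO$ be a small neighbourhood of $\KK_\lambda$. As above, the trajectories in $\OO$ correspond to the orbits which stay in $U$. For the unperturbed equation they make up $\Ss_\eps$.

For critical points $z_\pm\in\OO$, let $\mathcal M_\eps(z_-,z_+)$ be the set of nonconstant $\eps$-trajectories in $\OO$ from $z_-$ to $z_+$, modulo shift. We call it {\em regular} if the corresponding unstable and stable manifolds of $\psi_\eps$ meet transversally along it. The intersection of their tangent spaces consists of the decaying solutions of the linearized equation. So regularity means that this space has the expected dimension.

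\begin{thm}\label{thm:chain}
(a) There are arbitrarily small perturbations for which all critical points in $\OO$ are nondegenerate and $\mathcal M_0(z_-,z_+)$ is regular for index difference at most $1$.

(b) Suppose these properties hold and $\eps$ is small. Then $\mathcal M_\eps(z_-,z_+)$ is empty for index difference at most $0$. For index difference $1$ it is finite and regular, and the limit $\eps\to0$ defines a bijection $\mathcal M_\eps(z_-,z_+)\to\mathcal M_0(z_-,z_+)$.

(c) Counting these sets modulo $2$ defines the same chain complex for all small $\eps\geq0$. Its homology is the reduced $\Z/2\Z$-homology of the Conley index of $\Sigma_0$.
\end{thm}

By Theorem~\ref{thm:index}, whose proof is not affected by $\ell$, the gradings by the Conley-Zehnder index and by the Morse index agree.
\smallskip

\begin{pf}
(a) An element of the kernel of the Hessian at $z\in\Crit_I$ is a bounded solution of the linearized heat equation. So it vanishes if its slow part does. Hence $(z,\ell)\mapsto\nabla\B(z)+\ell$ is a $C^1$-submersion $H^2\times Y\to L^2$ near $\Crit_I\times\{0\}$. Its zero set has the same dimension as $Y$. By Sard's theorem we can fix a small $\ell$ for which all critical points in $\OO$ are nondegenerate.

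Now let $(\chi_\alpha,\zeta_\alpha)$ run through all pairs consisting of a bump function for a ball from a countable basis of $H^1$ and a rational trigonometric polynomial. We add the corresponding operators to $K$ with coefficients $\epsilon_\alpha(1+t_\alpha)$. Here the $\epsilon_\alpha>0$ are small and rapidly decreasing, and $t$ lies in the open unit ball of the space of null sequences. The map $(z,t)\mapsto\p_sz+G\nabla\B(z)$ is of class $C^1$ on the paths from $z_-$ to $z_+$, modelled on $L^2(\R,H^2)\cap H^1(\R,L^2)$. Its derivative in $z$ is Fredholm, and its index is the index difference~\cite{RS}.

Suppose $\xi$ annihilates the image of the full derivative at a nonconstant trajectory. It solves the adjoint equation, so it is continuous with values in $L^2$. Moreover,
$$
 \int_\R\chi_\alpha(z)\,D\B(z)(\zeta_\alpha)\,\la\xi,\zeta_\alpha\ra\,ds=0\qquad\text{for all }\alpha .
$$
Since the action decreases strictly, the bump functions localize near any given $s$. So $D\B(z(s))(\zeta)\la\xi(s),\zeta\ra=0$ for all $s$ and $\zeta$. As $D\B(z(s))\neq0$, this forces $\xi=0$. Thus the universal moduli space is a $C^1$-manifold. For index difference $1$ we remove the shift by prescribing $\B(z(0))$. The projection to the parameter $t$ then has Fredholm index at most $0$ in all cases, so the Sard-Smale theorem applies in class $C^1$. Any common regular value will do.

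(b) The rest points of $\psi_\eps$ in $U$ correspond to the critical points, which do not depend on $\eps$. By $C^1$-convergence they are hyperbolic with the same unstable dimensions as for $\eps=0$. Compact pieces of their stable and unstable manifolds converge in $C^1$.

As $\eps\to0$, connecting orbits in $U$ converge along subsequences to chains of connecting orbits of $\psi_0$. Each member of such a chain lowers the index by at least $1$. So for small $\eps$ there are no connecting orbits of index difference at most $0$, and for index difference $1$ the limit is a single orbit. By transversality, each such orbit of $\psi_0$ has exactly one orbit of $\psi_\eps$ nearby, and the latter is again transverse. The same argument with $\eps=0$ proves finiteness.

(c) The counts agree by (b). We now use the following theorem~\cite{McC,Sal}. Suppose an isolated invariant set of a smooth flow consists of hyperbolic rest points and of connecting orbits which lower the unstable dimension, and those lowering it by $1$ are transverse. Then the count of the latter defines a complex which computes the homology of the Conley index.

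For $\eps=0$ the evaluation $v\mapsto(\RR_0v)(0)\in X$ is bounded on $L^2_\gamma$, by~\eqref{eq:Green} and the Cauchy-Schwarz inequality. So $\Theta_0$ and the vector field of $\psi_0$ are of class $C^1$. A smooth $C^1$-approximation of this vector field changes neither the counts nor the Conley index, and the theorem applies to it.
\end{pf}

\section{Computation of the Conley index}\label{sec:computation}

In this section $I=\{m\}$ and $d:=m+n-2$.

\subsection{The decoupled problem}

For $\lambda=(0,\kappa,0)$ the innermost electron solves the Kepler problem. The others move independently of it in the potential
$$
 V(q_1,\dots,q_{n-1}):=\sum_{i<j<n}\frac{1}{q_i-q_j}+\sum_{i<n}\Bigl(\frac{\kappa}{q_i^2}-\frac{Z-1}{q_i}\Bigr).
$$

\begin{lemma}\label{lem:V}
For $\kappa>0$ the function $V$ has exactly one critical point $q^*$, and $D^2V(q^*)$ is positive definite.
\end{lemma}

\begin{pf}
Let $e_k$ be the infimum of the analogous potential for $k\leq n-1$ electrons, with $e_0=0$. Suppose that $e_{k-1}$ is attained. Adding a distant electron shows that $e_k<e_{k-1}$, because $Z-1>k-1$. So $q_1$ stays bounded along a minimizing sequence for $e_k$. The gaps and the $q_i$ stay away from zero, so $e_k$ is attained. This gives existence by induction.

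Let $q\neq\tilde q$ be critical points. After exchanging them if necessary, $\rho:=\max_j\tilde q_j/q_j>1$. Let the maximum be attained at $i$. Compared with $\rho q$, in $\tilde q$ the electrons inside of the $i$-th are no closer to it, and those outside are no further away. So the forces satisfy
$$
 0=-\rho^2\p_iV(\tilde q)\leq-\p_iV(q)-2\kappa(1-1/\rho)q_i^{-3}<0,
$$
a contradiction.

The off-diagonal entries of $D^2V$ are negative. By homogeneity of the terms of $V$, the vector $D^2V(q^*)q^*$ has the positive entries $2\kappa(q_i^*)^{-3}$. So the matrix with entries $q_i^*q_j^*\p_i\p_jV(q^*)$ is strictly diagonally dominant with positive diagonal, hence positive definite.
\end{pf}

\begin{lemma}\label{lem:end}
For $\lambda=(0,\kappa,0)$ with $\kappa$ large, $\Crit_I$ is a circle. Along it the Hessian has nullity $1$ and index $d$, and it is negative definite on a fixed subspace of dimension $d$.
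\end{lemma}

\begin{pf}
An orbit with $m$ collisions satisfies~\eqref{eq:L} and~\eqref{eq:kappa}. So as $\kappa\to\infty$ we have $q_{n-1}\to\infty$ uniformly, with $\kappa/q_{n-1}^2$ bounded. For $i\leq n-2$, adding and integrating the first $i$ equations gives
$$
 \int_0^1\frac{dt}{d_i^2}\leq\int_0^1\sum_{j\leq i}\frac{Z-1}{q_j^2}\,dt\longrightarrow0 .
$$
Since the oscillations are bounded, $d_i\to\infty$ uniformly. Hence $|D^2V|\leq1$ along the orbit for large $\kappa$. For the outer part $\bar q=(q_1,\dots,q_{n-1})$, Wirtinger's inequality gives
$$
 4\pi^2\|\dot{\bar q}\|^2\leq\|\ddot{\bar q}\|^2=\int_0^1D^2V(\dot{\bar q},\dot{\bar q})\,dt\leq\|\dot{\bar q}\|^2 .
$$
So $\bar q\equiv q^*$. The last component is $z_n=\sqrt{2a}\,\sin(m\pi\tau+\vartheta)$ with $4m^2\pi^2a^3=Z$ and $\vartheta\in\R/2\pi\Z$. Conversely, $q^*$ is proportional to $\kappa$, so for large $\kappa$ all these loops lie in $\DD$ and are critical.

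Put $\bar\xi:=(2z_i\xi_i)_{i<n}$. Since $\nabla V(q^*)=0$, second order Taylor expansion gives
$$
 D^2\B(\xi,\xi)=\int_0^1\bigl(|\bar\xi'|^2-D^2V(q^*)(\bar\xi,\bar\xi)\bigr)d\tau
 +4a\bigl(\|\xi_n'\|^2-m^2\pi^2\|\xi_n\|^2\bigr)+48m^2\pi^2\la z_n,\xi_n\ra^2 .
$$
The integral is negative definite on the constants, which form a space of dimension $n-1$, and positive definite on their orthogonal complement. The remaining terms are negative definite on the modes $|k|<m\pi$, which form a space of dimension $m-1$. They have the kernel $\R z_n'$ and are positive definite on the rest.
\end{pf}

\subsection{Proof of Theorem C and Corollary D}

\begin{thm}\label{thm:Conley}
For $I=\{m\}$ the Conley index of the set $\Sigma_\eps$ in Theorem~\ref{thm:main} is $S^d\vee S^{d+1}$.
\end{thm}

\begin{pf}
By~\eqref{eq:continuation} we may take $\eps=0$ and $\lambda=(0,\kappa_0,0)$. By Lemma~\ref{lem:end} the action is constant on $\Crit_I$. So all trajectories in $\Ss_0$ are constant, and $\Sigma_0$ is a circle of rest points. By the last paragraph of Section~\ref{ss:reduction} it is normally hyperbolic, and its unstable bundle is the negative spectral bundle of $L_z$. The spectral projection maps the fixed subspace of Lemma~\ref{lem:end} isomorphically onto each fibre, so this bundle is trivial of rank $d$. The index is therefore its Thom space
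$$
 (S^1\times D^d)/(S^1\times\p D^d)\simeq S^d\vee S^{d+1}.
$$
\end{pf}

\begin{cor}\label{cor:two}
For each $m\geq1$, equation~\eqref{eq:Newton} with the potential~\eqref{eq:atom} has at least two $1$-periodic generalized solutions with exactly $m$ collisions per period.
\end{cor}

\begin{pf}
Otherwise, by Proposition~\ref{prop:crit}, the set $\Crit_I$ is empty or consists of two points exchanged by $z_n\mapsto-z_n$. These have the same action, so $\Sigma_0$ contains no other orbits. The flow $\psi_0$ commutes with the involution. So the Conley index of $\Sigma_0$ is trivial or the wedge of two copies of one space. Its reduced $\Z/2\Z$-homology then cannot be one-dimensional in degree $d$. This contradicts Theorem~\ref{thm:Conley}.
\end{pf}

For $f=0$ the two solutions may of course be time shifts of one another.

\appendix
\section{Differentiability}\label{sec:diff}

In this appendix we prove Proposition~\ref{prop:diff}.
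\smallskip

{\bf The time change. }
Consider one component and drop the index. The map $t$ is nondecreasing and of class $C^1$, and it depends continuously on $z$. It is constant only on intervals where $z=0$. So a continuous periodic function $h$ which is constant on these intervals can be written as $h=h^\flat\circ t$ with $h^\flat$ continuous. If $z_j\to z$ and $h_j\to h$ uniformly, then $h_j^\flat\to h^\flat$ uniformly. Indeed, $t_j$ is onto and
$$
 |h_j^\flat\circ t_j-h^\flat\circ t_j|\leq|h_j-h|+|h^\flat\circ t-h^\flat\circ t_j| .
$$
In particular, $q=(z^2)^\flat$ is well defined and depends continuously on $z$ in $C^0$.

The operator $\Upsilon_zp:=a^{-1/2}z\cdot(p\circ t)$ is an isometry from $L^2(dt)$ onto the space of $L^2$-functions which vanish almost everywhere on $\{z=0\}$. It is strongly continuous in $z$, as one checks on continuous $p$. Since $z'$ lies in this space, we can define $p$ by $\Upsilon_zp=2\sqrt a\,z'$. Then $(z^2)'=(p\circ t)\,t'$. So $q\in H^1$ with $\dot q=p$ and $\|\dot q\|^2=4a\|z'\|^2$. Uniform convergence together with convergence of these norms shows that $q$ depends continuously on $z$ in $H^1$.
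\smallskip

{\bf The variations. }
Put $W_i(t):=\p_iW(t,q(t))$. This function depends continuously on $z\in\DD$ in $H^1$, and $F_i=W_i\circ t_i$. For a continuous variation $\xi$ put $\rho_i:=z_i\xi_i$. The variation of $t_i$ is the periodic function $\theta_i$ with
$$
 \theta_i'=\frac{2\rho_i}{a_i}-\frac{2z_i^2}{a_i^2}\int_0^1\rho_i\,d\tau,\qquad\int_{S^1}\theta_i\,d\nu=0 .
$$
Define functions in $L^2(dt)$ by
$$
 \delta q_i:=2\rho_i^\flat-\dot q_i\theta_i^\flat,\qquad
 p_i:=\sum_j\p_i\p_jW\,\delta q_j+\dot W_i\theta_i^\flat .
$$
Suppose first that $z$ and $\xi$ are smooth and all $z_i$ are positive. Then $\delta q_i$ is the variation of $q_i$, and $p_i\circ t_i$ is that of $F_i$. With one integration by parts we obtain
\begin{equation}\label{eq:var}
\begin{aligned}
 \delta\WW&=\sum_i\int_0^1W_i\,\delta q_i\,dt,\\
 \delta(z_i^2F_i)&=2\rho_iF_i+\sqrt{a_i}\,z_i\Upsilon_{z_i}p_i,\\
 \delta\int_0^\tau F_i\,(z_i^2)'&=\bigl[2\rho_iF_i\bigr]_0^\tau+\int_{t_i(0)}^{t_i(\tau)}\bigl(p_i\dot q_i-2\dot W_i\rho_i^\flat\bigr)dt .
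\end{aligned}
\end{equation}
The right hand sides make sense for all $z\in\DD$ and all continuous $\rho$ such that $\rho_i$ vanishes at the zeroes of $z_i$. They take values in $\R$, $L^2$ and $C^0([0,1])$, respectively. By the previous paragraph they are continuous in $(z,\rho)\in H^1\times C^0$. They are linear in $\rho$ and locally bounded by $C\|\rho\|_\infty$. Since $H^1\subset C^0$ is compact, they define compact operators in $\xi\in H^1$ which depend continuously on $z$ in the operator norm.

It remains to see that these operators are the derivatives at every $z\in\DD$. For this it suffices to prove the integrated form of~\eqref{eq:var} along segments $z+r\xi$ in $\DD$, and by density we may take $z$ and $\xi$ smooth. Replace $z_i+r\xi_i$ by the positive function $\sqrt{(z_i+r\xi_i)^2+\epsilon^2}$. This leaves $\rho_i$ unchanged, and the integrated formulas hold along the new path. As $\epsilon\to0$, the new functions converge in $H^1$ to $|z_i+r\xi_i|$, with bounds uniform in $r$. None of the expressions changes when $z_i$ is replaced by $|z_i|$ with $\rho_i$ fixed. So the claim follows by dominated convergence.

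The function $R_i$ is obtained from $\int_0^\tau F_i(z_i^2)'$ by a fixed bounded linear operation and the subtraction of its mean with weight $z_i^2/a_i$. Hence $\Gamma_i:\DD\to L^2$ is of class $C^1$ with compact derivative, and so is $\Gamma_iz_i/a_i$.
\smallskip

{\bf The gradient. }
In the variable $\tau$ the first line of~\eqref{eq:var} reads
$$
 \delta\WW=\sum_i\int_0^1F_i\Bigl(\frac{2\rho_iz_i^2}{a_i}-(z_i^2)'\theta_i\Bigr)d\tau .
$$
The normalizations of $\theta_i$ and $R_i$ give
$$
 -\int_0^1F_i\,(z_i^2)'\theta_i\,d\tau=-\int_{S^1}\theta_i\,dR_i=\int_0^1R_i\theta_i'\,d\tau=\frac{2}{a_i}\int_0^1R_i\rho_i\,d\tau .
$$
Thus $\delta\WW=\sum_i\frac{2}{a_i}\la\Gamma_iz_i,\xi_i\ra$, which proves Proposition~\ref{prop:diff}.
\hfill$\square$

\end{document}
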